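\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\rF}{\rho_{\mathcal F}}

\title{A short proof of contact for a disk falling in a viscous incompressible fluid with the Tresca boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a rigid disk that falls in a rectangle filled with a Navier--Stokes fluid, with the Tresca friction law on all boundaries. Hillairet and Takahashi proved that a heavy disk released near the bottom reaches it in finite time. We give a shorter proof of their theorem. It uses one rational stream function and one weighted Korn inequality, and it requires no approximate solution of the Stokes system. It also gives an explicit condition on the mass, and it bounds the contact time by six times the free-fall time in vacuum.
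\end{abstract}

\tableofcontents

\section{Introduction}

Whether a solid can reach the wall of a container filled with a viscous incompressible fluid depends on the boundary conditions. If the fluid adheres to the boundaries, a ball falling towards a flat wall never touches it \cite{Hil,HT09}. With the Navier slip conditions, weak solutions exist up to collision \cite{GVH}, and collision does occur \cite{GVHW,Wang}. These conditions are also compatible with a ball whose prescribed motion hits the wall at nonzero speed \cite{NP}, and they allow the collapse of an elastic channel \cite{TW}.

The Tresca law is intermediate: the fluid slips only where the shear stress reaches a threshold. For this law, Hillairet and Takahashi \cite{HT} proved that a heavy disk starting close to the wall touches it in finite time. Their result is also presented in the survey \cite[Section 8.4]{Osc}. The purpose of this note is to give a simpler proof of it.

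\medskip

We keep the setting of \cite{HT}. Given $L>1$, $L'>2$ and $h\in(0,L'-2)$, the container, the disk and the fluid domain are
\[
\Omega=(-L,L)\times(0,L'),\qquad B_h=B((1+h)e_2,1),\qquad \Omega_h=\Omega\setminus\overline{B_h}.
\]
Let $n$ be the unit normal to $\partial\Omega_h$ pointing out of the fluid, and let $\tau$ be a unit tangent. Set $w^*=e_2$ on $\partial B_h$ and $w^*=0$ on $\partial\Omega$. The disk translates vertically with velocity $\lambda=\dot h$, and the equations are
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\rF(\partial_tu+u\cdot\nabla u)-\Delta u+\nabla p=0,\quad \div u=0 &&\text{in }\Omega_h,\\
&(u-\lambda w^*)\cdot n=0,\quad |D(u)n\cdot\tau|\leq 1 &&\text{on }\partial\Omega_h,\\
&(u-\lambda w^*)\cdot\tau=-\beta\, D(u)n\cdot\tau &&\text{on }\partial\Omega_h,\\
&m\dot\lambda=-\int_{\partial B_h}(2D(u)n-pn)\cdot e_2\,d\gamma-m_ag,\\
&h(0)=h^0,\quad \lambda(0)=\lambda^0,\quad u(0,\cdot)=u^0.
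\end{aligned}
\right.
\end{equation}
Here $D(u)=\frac12(\nabla u+\nabla u^\top)$, and the unknown $\beta\geq0$ vanishes wherever $|D(u)n\cdot\tau|<1$. The positive constants $\rF$, $g$, $m$ and $m_a=m-\pi\rF$ are the fluid density, the gravity, the mass of the disk and its apparent mass. Throughout the paper, the initial velocity satisfies the compatibility conditions
\begin{equation}\label{comp}
u^0\in L^2(\Omega_{h^0}),\qquad \div u^0=0,\qquad (u^0-\lambda^0w^*)\cdot n=0\quad\text{on }\partial\Omega_{h^0}.
\end{equation}

Let $L^2_\sigma(\Omega)$ be the space of square integrable, divergence-free fields tangent to $\partial\Omega$. A \emph{weak solution} on $(0,T)$ consists of a Lipschitz function $h:[0,T)\to(0,L'-2)$, with $h(0)=h^0$ and $\lambda=\dot h$, and of a field
\[
u\in L^\infty(0,T;L^2_\sigma(\Omega)),\qquad u=\lambda e_2\ \text{ in }B_h,\qquad u_{|\Omega_h}\in L^2_{\rm loc}([0,T);H^1(\Omega_h)),
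\]
such that, for every test function $(w,\ell)$ and almost every $t\in(0,T)$,
\begin{multline}\label{weak}
\left[\rF\int_{\Omega_h}u\cdot w\,dx+m\lambda\ell\right]_0^t+\int_0^t(m_ag\ell-m\lambda\dot\ell)\,ds\\
\leq\int_0^t\!\int_{\Omega_h}\Big(\rF\, u\cdot(\partial_tw+u\cdot\nabla w)-2D(u):D(w)\Big)\,dx\,ds\\
+2\int_0^t\!\int_{\partial\Omega_h}\Big(|(u-w-(\lambda-\ell)w^*)\cdot\tau|-|(u-\lambda w^*)\cdot\tau|\Big)\,d\gamma\,ds.
\end{multline}
The bracket is evaluated at time $0$ with the initial data. A test function is a pair $(w,\ell)$ such that $\ell\in C^1([0,T))$, $w$ and $\nabla w$ are locally Lipschitz on $[0,T)\times\overline\Omega$, $\div w=0$, and $(w-\ell w^*)\cdot n=0$ on $\partial\Omega_{h(t)}$.

This is the variational inequality of \cite{HT}, integrated in time. There, $(w,\ell)$ is written as a single field, equal to $\ell e_2$ in the disk and $C^1$ in time. That field jumps across a moving circle, so its time regularity has to be understood separately in the fluid and in the solid, as in \cite{GVH,GVHW}, and it is limited by that of $h$. The formulation is used in this sense in \cite[Section 3]{HT}, where the test function has the same form $(w_{h(t)},1)$ as ours.

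Like \cite{HT}, we take the Cauchy theory as given. It is stated in \cite[Theorem 1.1]{HT} as an adaptation of \cite{BSMT}. We omit a nonnegative friction term from the energy inequality.

\begin{Theorem}\label{cauchy}
Let $h^0\in(0,L'-2)$ and $\lambda^0\in\mathbb R$, and let $u^0$ satisfy \eqref{comp}. Then \eqref{sys} has a weak solution on some interval $(0,T)$ such that, for almost every $t\in(0,T)$,
\begin{equation}\label{nrj}
\frac{\rF}{2}\int_{\Omega_h}|u|^2\,dx+\frac m2\dot h^2+m_agh+2\int_0^t\!\int_{\Omega_h}|D(u)|^2\,dx\,ds\leq E^0,
\end{equation}
where $E^0=\frac{\rF}{2}\|u^0\|^2_{L^2(\Omega_{h^0})}+\frac m2(\lambda^0)^2+m_agh^0$. Moreover, if $T<\infty$, then $h(t)$ tends to $0$ or to $L'-2$ as $t\to T$.
\end{Theorem}

This statement supplies a solution but does not say whether $T$ is finite. It is the only result on \eqref{sys} that we quote. We prove the following quantitative form of \cite[Theorem 1.2]{HT}.

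\begin{Theorem}\label{main}
There exists $h_*>0$, depending only on $L,L',\rF,g$, with the following property. Assume that
\begin{equation}\label{hyp}
\lambda^0=0,\qquad 0<h^0\leq h_*,\qquad mh^0\geq 1+\frac{\rF}{g}\|u^0\|^2_{L^2(\Omega_{h^0})}.
\end{equation}
Then every weak solution on $(0,T)$ that satisfies \eqref{nrj} has $T\leq 6\sqrt{2h^0/g}$. For the solution given by Theorem \ref{cauchy},
\[
T<\infty\qquad\text{and}\qquad\lim_{t\to T}h(t)=0.
\]
\end{Theorem}

As in \cite{Hil,HT09,GVHW,Wang,HT}, we insert in the weak formulation a field $w_h$ that lifts the velocity $e_2$ of the disk. In \cite{HT}, this field is an approximate Stokes flow. It has a cubic correction tuned to keep the shear stress bounded, and it comes with a pressure that cancels the singular part of $\Delta w_h$. The outcome is a resistance of order $|\ln h|$, which is handled by an induction over a sequence of times.

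Our observation is that such precision is unnecessary. A resistance of order $h^{-1/2}$ is still integrable at $h=0$, and this is enough to obtain contact. We may therefore bound the viscous term by Young's inequality and the friction term by $\sup|w_h-w^*|$. The pressure, the correction and the second derivatives of $w_h$ all disappear. We can then use one rational stream function in the whole container, whose estimates follow from homogeneity. A single weighted inequality controls both inertial terms, and a short continuity argument replaces the induction.

Two ingredients have close precedents. The viscous term is estimated directly by the dissipation in \cite{JNOR}, for rough bodies without slip, where $\|\nabla w_h\|_{L^2}$ stays bounded as $h\to0$. Lemma \ref{korn} below is an exact form of the integration by parts behind the Korn inequality of \cite[Section 2.1]{HT}; see also \cite{BP} for piecewise concave domains.

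\medskip

Section \ref{steps} proves the weighted inequality and deduces Theorem \ref{main} from a differential inequality for $h$. Section \ref{test} establishes that differential inequality. The letter $C$ denotes constants depending only on $L,L',\rF,g$.

\section{Main steps in the proof of Theorem \ref{main}}\label{steps}

\subsection{A weighted Korn inequality}

Fix $h\in(0,L'-2)$. All our estimates are expressed with the weight
\[
r=r_h(x)=\big(|x|^2+2h+h^2\big)^{1/2}.
\]
Since $r^2-2(1+h)x_2=|x-(1+h)e_2|^2-1$, we have
\begin{equation}\label{geom}
2(1+h)x_2\leq r^2\quad\text{in }\overline{\Omega_h},\qquad\text{with equality on }\partial B_h.
\end{equation}
In this subsection, $u\in L^2_\sigma(\Omega)$ belongs to $H^1(\Omega_h)$ and equals $\lambda e_2$ in $B_h$, for some $\lambda\in\mathbb R$. In particular $(u-\lambda w^*)\cdot n=0$ on $\partial\Omega_h$. Traces are taken from the fluid side.

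\begin{Lemma}\label{korn}
We have
\[
\int_{\Omega_h}|\nabla u|^2\,dx+\int_{\partial B_h}|u-\lambda e_2|^2\,d\gamma=2\int_{\Omega_h}|D(u)|^2\,dx.
\]
\end{Lemma}

\begin{proof}
Pointwise, $2|D(u)|^2=|\nabla u|^2+(\div u)^2-2\det\nabla u$. It is therefore enough to show that
\begin{equation}\label{det}
2\int_{\Omega_h}\det\nabla u\,dx=-\int_{\partial B_h}|u-\lambda e_2|^2\,d\gamma
\end{equation}
for every $u\in H^1(\Omega_h)$ with $(u-\lambda w^*)\cdot n=0$ on $\partial\Omega_h$, whether divergence-free or not.

Smooth fields are dense in this class. Indeed, a partition of unity separates the circle from the rectangle. Near the circle, approximate the two polar components of $u-\lambda e_2$ separately, the radial one having zero trace. Near the rectangle, reflect across each side, oddly for the normal component and evenly for the tangential one, and mollify.

For smooth $u$, Stokes' formula shows that the left-hand side of \eqref{det} is the integral of $u_1\,du_2-u_2\,du_1$ over $\partial\Omega_h$. This form vanishes on each side of the rectangle, because one component of $u$ vanishes there. On the circle, write $u=\lambda e_2+f(\theta)(-\sin\theta,\cos\theta)$, where $\theta$ is the polar angle about its center. The form then equals $f^2\,d\theta-\lambda\,du_1$. The second term is exact and the circle is oriented clockwise, so \eqref{det} follows.
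\end{proof}

\begin{Proposition}\label{hardy}
We have
\[
\int_{\Omega_h}\frac{|u|^2}{r^2}\,dx\leq 2\int_{\Omega_h}|D(u)|^2\,dx+2\int_\Omega|u|^2\,dx.
\]
\end{Proposition}

\begin{proof}
The function $\phi=(1-x_2/L')\,x_2/r^2$ vanishes on the horizontal sides of $\Omega$. By \eqref{geom}, $x_2/r^2\leq1/2$ in $\overline{\Omega_h}$. Hence $0\leq\phi\leq1/2$ there and, since $L'>2$,
\[
\partial_2\phi=\frac1{r^2}-\frac{2x_2}{L'r^2}-2\Big(1-\frac{x_2}{L'}\Big)\frac{x_2^2}{r^4}\geq\frac1{r^2}-1.
\]
We multiply by $|u|^2$ and integrate by parts in $x_2$:
\[
\int_{\Omega_h}\frac{|u|^2}{r^2}\,dx\leq\int_{\Omega_h}\big(|u|^2+|u|\,|\partial_2u|\big)\,dx+\frac12\int_{\partial B_h}|u|^2\,d\gamma.
\]
Using $|u|\,|\partial_2u|\leq|u|^2+|\nabla u|^2$ and $\frac12|u|^2\leq|u-\lambda e_2|^2+\lambda^2$, we bound the right-hand side by
\[
2\int_{\Omega_h}|u|^2\,dx+2\pi\lambda^2+\int_{\Omega_h}|\nabla u|^2\,dx+\int_{\partial B_h}|u-\lambda e_2|^2\,d\gamma.
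\]
The first two terms add up to $2\int_\Omega|u|^2\,dx$, and Lemma \ref{korn} applies to the last two.
\end{proof}

\subsection{Final step of the proof of Theorem \ref{main}}

Set $\bar h=\min(1,L'/2-1)$. We first require that $h_*\leq\min\big(\bar h/2,\,1/(2\pi\rF)\big)$. From now on, the data satisfy \eqref{hyp} and $(u,h)$ is a weak solution on $(0,T)$ satisfying \eqref{nrj}.

We have $m\geq1/h^0\geq2\pi\rF$, so $m_a\geq m/2$. By \eqref{hyp}, the initial kinetic energy is at most $mgh^0/2\leq m_agh^0$. Thus $E^0\leq2m_agh^0\leq 2mgh^0$, and \eqref{nrj} gives, for almost every $t$,
\begin{gather}
h(t)\leq2h^0\leq\bar h,\qquad|\dot h(t)|\leq2\sqrt{gh^0},\label{bd1}\\
\int_\Omega|u(t)|^2\,dx+\int_0^t\!\int_{\Omega_h}|D(u)|^2\,dx\,ds\leq Cmh^0.\label{bd2}
\end{gather}
We introduce the continuous increasing function
\[
I(t)=\int_0^t\frac{ds}{\sqrt{h(s)}},\qquad t\in[0,T).
\]
The next lemma is proved in Section \ref{test}.

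\begin{Lemma}\label{ode}
There is a constant $C^*$, depending only on $L,L',\rF,g$, such that for almost every $t\in(0,T)$,
\[
\dot h(t)\leq-\frac{gt}{2}+C^*h^0\big(1+I(t)\big).
\]
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Set $K=6/\sqrt g$ and $t_0=\frac14\sqrt{h^0/g}$. We decrease $h_*$ so that $C^*(1+K)\sqrt{h_*}\leq\sqrt g/32$, which ensures that
\begin{equation}\label{small}
C^*h^0(1+K)\leq\frac{gt_0}{8}.
\end{equation}
We claim that $I<K$ on $[0,T)$. Otherwise $I(t_1)=K$ for some $t_1\in(0,T)$. For $t\leq t_0$, the speed bound in \eqref{bd1} gives $h(t)\geq h^0/2$, and hence $I(t)\leq t_0\sqrt{2/h^0}<K$. So $t_1>t_0$, and Lemma \ref{ode} together with \eqref{small} yields
\[
\dot h(t)\leq-\frac{gt}{2}+\frac{gt_1}{8}\qquad\text{for almost every }t\in(0,t_1).
\]
Integrating from $t$ to $t_1$ and using $h(t_1)>0$, we get
\[
h(t)\geq\frac g4(t_1^2-t^2)-\frac{gt_1}{8}(t_1-t)\geq\frac{gt_1}{8}(t_1-t).
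\]
Consequently
\[
I(t_1)\leq\sqrt{\frac{8}{gt_1}}\int_0^{t_1}\frac{dt}{\sqrt{t_1-t}}=\sqrt{\frac{32}{g}}<K.
\]
This contradiction proves the claim.

Since $h\leq2h^0$, we deduce that $t\leq\sqrt{2h^0}\,I(t)<6\sqrt{2h^0/g}$ for all $t<T$. This is the bound on $T$. Finally $h\leq\bar h<L'-2$, so the solution of Theorem \ref{cauchy} must satisfy $h(t)\to0$ as $t\to T$.
\end{proof}

\section{Proof of Lemma \ref{ode}}\label{test}

Fix $\chi\in C_c^\infty((-L,L)\times(-\infty,L'))$ equal to $1$ on $[-1,1]\times[0,2+\bar h]$. This rectangle contains $\overline{B_h}$ for all $h\in(0,\bar h]$. For such $h$, we define on $\overline\Omega$
\[
\psi_h(x)=2(1+h)\,\chi(x)\,\frac{x_1x_2}{r^2},\qquad w_h=\nabla^\perp\psi_h=(-\partial_2\psi_h,\partial_1\psi_h).
\]
Near the contact point, $\psi_h$ behaves like $x_1x_2/(h+x_1^2/2)$, which is also the leading part of the stream function in \cite{HT}.

\begin{Proposition}\label{lift}
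For $h\in(0,\bar h]$, the field $w_h$ is divergence-free and $(w_h-w^*)\cdot n=0$ on $\partial\Omega_h$. Moreover,
\begin{gather}
r|w_h|+r^2|\nabla w_h|+r^3|\partial_hw_h|\leq C\quad\text{in }\overline\Omega,\label{point}\\
\int_{\Omega_h}\frac{dx}{r^2}\leq C,\qquad\int_{\Omega_h}\frac{dx}{r^4}\leq\frac{C}{\sqrt h}.\label{int}
\end{gather}
\end{Proposition}

\begin{proof}
We have $\psi_h=0$ on $\partial\Omega$ and, by \eqref{geom}, $\psi_h=x_1$ on $\partial B_h$. Since $\nabla^\perp x_1=e_2$, tangential differentiation gives the boundary condition.

Next, $\partial_h(r^2)=2(1+h)$, so that
\[
\partial_h\psi_h=2\chi\,\frac{x_1x_2}{r^2}-4(1+h)^2\chi\,\frac{x_1x_2}{r^4}.
\]
With $a=\sqrt{2h+h^2}$, the weight $r$ is the Euclidean norm of $(x,a)\in\mathbb R^3$. As functions of $(x,a)\neq0$, the quotients $x_1x_2/r^2$ and $x_1x_2/r^4$ are smooth and homogeneous of degrees $0$ and $-2$. Their derivatives of order $k$ in $x$ are therefore $O(r^{-k})$ and $O(r^{-k-2})$. Since $r\leq C$ in $\overline\Omega$, the Leibniz rule gives \eqref{point}.

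Finally, in $\Omega_h$ we have both $r^2\geq x_1^2+2h$ and $r^2\geq2x_2$. A weighted geometric mean gives $r^2\geq|x_1x_2|^{2/3}$, and $|x_1x_2|^{-2/3}$ is integrable on $\Omega$. This is the first bound in \eqref{int}. The arithmetic mean gives the second:
\[
\int_{\Omega_h}\frac{dx}{r^4}\leq\int_{\mathbb R}\int_0^\infty\frac{4\,dx_2\,dx_1}{(x_1^2+2h+2x_2)^2}=\int_{\mathbb R}\frac{2\,dx_1}{x_1^2+2h}=\pi\sqrt{\frac2h}.\qedhere
\]
\end{proof}

We return to the solution $(u,h)$. The map $(h,x)\mapsto w_h(x)$ is smooth on $(0,\bar h]\times\overline\Omega$, and $t\mapsto h(t)$ is Lipschitz with values in $(0,\bar h]$. Hence $(w_{h(t)},1)$ is a test function. We insert it in \eqref{weak}, use $\lambda^0=0$, and apply the triangle inequality to the friction term. For almost every $t$, this gives
\begin{equation}\label{tested}
m\dot h(t)+m_agt\leq J_1+J_2+J_3,
\end{equation}
where
\begin{align*}
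J_1&=\rF\int_{\Omega_{h^0}}u^0\cdot w_{h^0}\,dx-\rF\int_{\Omega_{h(t)}}u(t)\cdot w_{h(t)}\,dx,\\
J_2&=\int_0^t\!\int_{\Omega_h}\Big(\rF\,u\cdot(\dot h\,\partial_hw_h+u\cdot\nabla w_h)-2D(u):D(w_h)\Big)\,dx\,ds,\\
J_3&=2\int_0^t\!\int_{\partial\Omega_h}|w_h-w^*|\,d\gamma\,ds.
\end{align*}

By \eqref{point} and \eqref{int}, $\|w_h\|_{L^2(\Omega_h)}\leq C$. The Cauchy--Schwarz inequality, \eqref{hyp} and \eqref{bd2} then give
\[
J_1\leq C\sqrt{mh^0}.
\]

By \eqref{bd1}, $|\dot h|\leq C$. So \eqref{point} and Young's inequality bound the integrand of $J_2$ by
\[
C\left(\frac{|u|}{r^3}+\frac{|u|^2}{r^2}+\frac{|D(u)|}{r^2}\right)\leq C\left(\frac{|u|^2}{r^2}+|D(u)|^2+\frac1{r^4}\right).
\]
Proposition \ref{hardy}, \eqref{bd2} and \eqref{int} now yield
\[
J_2\leq Cmh^0(1+t)+CI(t).
\]

Since $r\geq\sqrt h$ and $h\leq1$, \eqref{point} gives $|w_h-w^*|\leq C/\sqrt h$ on $\partial\Omega_h$. The length of $\partial\Omega_h$ does not depend on $h$, so
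\[
J_3\leq CI(t).
\]

Finally, $mh^0\geq1$ by \eqref{hyp}, and $t\leq I(t)$ because $h\leq1$. The right-hand side of \eqref{tested} is therefore at most $C^*mh^0(1+I(t))$, with $C^*$ depending only on $L,L',\rF,g$. Dividing by $m$ and using $m_a\geq m/2$, we obtain Lemma \ref{ode}. \qed

\end{document}
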